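\documentclass[aps,twocolumn,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{Heavy Neutral Leptons via Axion-Like Particles in Supernovae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy neutral leptons (HNLs) can be made in the decays of an axion-like particle (ALP) that mixes with neutral mesons. This mechanism was proposed as a way for DUNE to enter the type-I seesaw region. We show that it also operates in core-collapse supernovae, where it probes much smaller active--sterile mixing $U^2$. The meson mixing keeps the ALP in thermal equilibrium in the core, so HNL production is fixed by the masses, the temperature and one partial width. Within a one-zone model of the core, we derive closed-form lower bounds on the number of HNLs that escape, including Pauli blocking, inverse decays and gravitational binding. For the main benchmark of the DUNE proposal, existing observations exclude all $U^2\le10^{-8}$, including zero, for HNL masses of 25--165~MeV, and $3\times10^{-24}\le U^2\le10^{-8}$ up to 220~MeV. At 200~MeV this is more than ten orders of magnitude below our estimates of the reach of DUNE and of supernova production through mixing alone. A smaller gain persists up to about 300~MeV.
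\end{abstract}

\maketitle

{\bf Introduction.}
Neutrinos oscillate~\cite{SK,SNO} and are therefore massive. In the type-I seesaw mechanism~\cite{Minkowski,MS}, their masses come from mixing with fermions that are singlets of the standard model (SM). We consider one such heavy neutral lepton (HNL), a Majorana fermion $N$ with mass $m_N$ and total mixing $U^2=\sum_\alpha|U_{\alpha4}|^2$. Barring cancellations, the neutrino masses point to $U^2\le0.1~{\rm eV}/m_N$, which we call the seesaw region. It is hard to reach because, in the minimal model, both the production and the decay of $N$ cost a factor $U^2$.

A larger dark sector can remove the first factor. Abdullahi, de Gouv\^ea, Dutta, Shoemaker and Tabrizi~\cite{Abdullahi}, building on Ref.~\cite{Berryman}, introduced an axion-like particle (ALP) $a$ that mixes with the $\pi^0$ and $\eta$ and decays through $a\to NN$. They found that ten years of background-free DUNE data would probe part of the seesaw region. The idea has since been applied to SBND~\cite{SBND} and, with other ALP couplings, to SHiP and the LHC~\cite{Wang,LHC}. All of these are projections, and their signals vanish as $U\to0$.

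Supernovae already constrain part of the seesaw region when HNLs are produced by mixing~\cite{Carenza,Chauhan1,Chauhan2}, but that yield also vanishes as $U\to0$. Supernova emission of dark fermions through a mediator has been studied for dark photons~\cite{Chang} and estimated for invisibly decaying ALPs~\cite{Darme}. The transport of pair-produced fermions was recently solved numerically in a neutrinophilic model~\cite{Transport}. Ref.~\cite{Deppisch} considered an ALP--HNL system with the opposite mass ordering, $N\to a\nu$.

In this work, we compute the supernova emission of HNLs in the model of Ref.~\cite{Abdullahi}. The ALP itself is trapped in the core and escapes the usual energy-loss limits. For the same reason it has a thermal abundance, and its decays provide a source of HNLs that does not depend on $U$. The production rate is the one familiar from freeze-in~\cite{Hall}, and we take the observational limits from the literature. What is new is a counting argument that bounds the escaping flux analytically, and the resulting exclusion in the $m_N\times U^2$ plane, given in Table~\ref{tab:main}.

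{\bf Thermal ALP production.}
The ALP has mass $m_a$ and decay constant $f_a$. Its mixings with the mesons are~\cite{Kelly,Abdullahi}
\begin{align}
g_{\pi a}&=\frac{f_\pi}{6f_a}\,\frac{m_a^2}{m_a^2-m_{\pi^0}^2},\nonumber\\
g_{\eta a}&=\frac{f_\pi}{\sqrt6f_a}\,\frac{m_a^2-\frac49m_{\pi^0}^2}{m_a^2-m_\eta^2},
\label{eq:mix}
\end{align}
with $f_\pi=92$~MeV. The partial width into HNLs used in Ref.~\cite{Abdullahi} is
\begin{equation}
\Gamma\equiv\Gamma(a\to NN)=\frac{f_a^2m_am_N^2}{4\pi v_D^4},
\end{equation}
where $v_D$ is a dark symmetry-breaking scale. For numerical results we keep the choices made there, $m_a=3m_N$ and $f_a=1$~TeV, so that
\begin{equation}
\Gamma=3.63\times10^{9}\,\lambda\left(\frac{m_N}{\rm GeV}\right)^3{\rm s}^{-1},
\end{equation}
with $\lambda=(10^2~{\rm TeV}/v_D)^4$. The main benchmark of Ref.~\cite{Abdullahi} is $\lambda=1$ and the supplementary one is $\lambda=10^{-4}$.

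We describe the core by the one-zone model of Ref.~\cite{LESN}: temperature $T=30$~MeV, baryon density $n_B=0.181~{\rm fm}^{-3}$, radius $R=12.9$~km (volume $V=9.0\times10^{18}~{\rm cm}^3$) and duration $\Delta t=3$~s. It was calibrated, for photon-coupled ALPs, on a deliberately cold simulation with peak temperatures of 30--40~MeV. We add a uniform redshift factor $\chi=3/4$, the value at the center of a homogeneous sphere of this radius and mass $1.35\,M_\odot$.

The mixing that makes ALPs in a target also absorbs them in nuclear matter, at a rate $\Gamma_{\rm abs}\sim g_{\pi a}^2\Gamma_{\rm had}$. Here $\Gamma_{\rm had}\gtrsim10$~MeV is an in-medium hadronic width. For $25\le m_N/{\rm MeV}\le330$, we have $g_{\pi a}^2>4\times10^{-11}$ and hence $\Gamma_{\rm abs}\gtrsim4\times10^{-13}$~GeV. This is only an order-of-magnitude estimate, since the mixings are basis dependent~\cite{Bauer}. It agrees with the known fact that such ALPs are deeply trapped~\cite{Chang,Lella}. We need only that $\Gamma_{\rm abs}$ exceeds $\Gamma<10^{-16}$~GeV and $1/R\simeq10^{-20}$~GeV, and the margin is more than three orders of magnitude.

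By detailed balance~\cite{Weldon}, the medium changes the ALP occupation number $F$ at energy $\omega$ at the rate $\Gamma_{\rm abs}(F_{\rm eq}-F)$. Decays into HNLs remove at most $\Gamma F$. Up to corrections of order $\Gamma/\Gamma_{\rm abs}$, therefore, $F=1/(e^{\omega/T}-1)$. Using $F\ge e^{-\omega/T}$, the number of unblocked decays per unit volume and time is at least
\begin{equation}
\rho=\int\frac{d^3k}{(2\pi)^3}\frac{m_a\Gamma}{\omega}e^{-\omega/T}
=\frac{\Gamma m_a^2T}{2\pi^2}K_1(x),
\label{eq:rho}
\end{equation}
where $x=m_a/T$ and $K_n$ is a modified Bessel function. No hadronic matrix element appears in Eq.~(\ref{eq:rho}). Neither does the branching ratio of $a\to NN$, so we need not assume that it is large.

{\bf HNL production and escape.}
Not every decay yields two free HNLs. An HNL with local energy below $E_0=m_N/\chi$ is gravitationally bound. Bound HNLs accumulate for seconds, can exceed their thermal abundance, and absorb the unbound ones through $NN\to a$. We now obtain a bound that holds whatever their distribution is. It applies for any $m_a>2E_0$.

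Let $\beta=(1-4m_N^2/m_a^2)^{1/2}$. The daughters of an ALP with momentum $k$ have energies $E$ and $E'=\omega-E$, with $E$ uniform in $|E-\omega/2|\le\beta k/2$. Write $f=f(E)$ and $f'=f(E')$ for the HNL occupation numbers. The net reaction rate per unit volume is
\begin{align}
d\mathcal R&=\frac{k\omega\,d\omega}{2\pi^2}\,\frac{m_a\Gamma}{\omega}\,\frac{dE}{\beta k}\nonumber\\
&\quad\times\left[F(1-f)(1-f')-(1+F)ff'\right]\nonumber\\
&=C\,dE\,dE'\left[F-F(f+f')-ff'\right],
\label{eq:dR}
\end{align}
with $C=\Gamma m_a/(2\pi^2\beta)$.

In keeping with the one-zone model, we take the unbound HNLs to be homogeneous and isotropic. They leave through the surface at the rate, per unit volume,
\begin{equation}
J=\frac{3}{4\pi^2R}\int_{E_0}^\infty p^2f\,dE\ \ge\ \frac{3p_0^2}{4\pi^2R}\,Y,
\label{eq:J}
\end{equation}
where $p_0^2=E_0^2-m_N^2$ and $Y=\int_{E_0}^\infty f\,dE$. Since $R\ll\Delta t$, we take their distribution to be stationary. The bound population starts from zero, and we take it to be growing or saturated. Scattering on matter is negligible for $U^2\le10^{-8}$, which we assume throughout. We check this, and estimate the absorption outside the core, in the supplemental material.

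Because $2E_0<m_a$, no reaction involves two bound HNLs. Let $\mathcal R_{ub}$ and $\mathcal R_{uu}$ be the net rates of reactions with one and with two unbound HNLs. The first is the only source of bound HNLs, so $\mathcal R_{ub}\ge0$. In other words, a bound HNL can absorb at most one unbound HNL, and it was created together with one. Therefore
\begin{equation}
J=2\mathcal R_{uu}+\mathcal R_{ub}\ge2\mathcal R_{uu},
\label{eq:count}
\end{equation}
and the bound population drops out.

Both daughters are unbound in a fraction $\min\{1,(\omega-2E_0)/\beta k\}$ of the decays. The identity
\begin{equation}
(\omega-2E_0)^2-\Big(1-\frac{4E_0^2}{m_a^2}\Big)k^2=\Big(\frac{2E_0\omega}{m_a}-m_a\Big)^2
\end{equation}
shows that this fraction is never below
\begin{equation}
\xi=\frac1\beta\sqrt{1-\frac{4E_0^2}{m_a^2}} .
\end{equation}
The first term of Eq.~(\ref{eq:dR}) thus contributes at least $\xi\rho$ to $\mathcal R_{uu}$. For the second, $\omega\ge m_a$ gives $\int F\,dE'\le Tb$, with $b=-\ln(1-e^{-x})$. For the third, $\iint ff'\,dE\,dE'\le Y^2$. Hence
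\begin{equation}
\mathcal R_{uu}\ge\xi\rho-2CTb\,Y-CY^2 .
\label{eq:Ruu}
\end{equation}
Combining Eqs.~(\ref{eq:J}), (\ref{eq:count}) and (\ref{eq:Ruu}), and writing $J_0=2\xi\rho$, we find $J\ge J_0-sJ-zJ^2/J_0$, where
\begin{equation}
s=\frac{8\Gamma R\,m_aTb}{3\beta p_0^2},\qquad
z=\frac{16\pi^2\Gamma R^2m_aJ_0}{9\beta p_0^4}
\end{equation}
measure Pauli blocking and inverse decays, respectively. Solving the quadratic inequality,
\begin{equation}
J\ge2\xi\epsilon\rho,\qquad \epsilon=\frac{2}{1+s+\sqrt{(1+s)^2+4z}} .
\label{eq:main}
\end{equation}

For our parameters, $x=m_N/(10~{\rm MeV})$ and $\xi=\sqrt{17/45}\simeq0.615$. With $D=\rho\,\chi V\Delta t$, the number of decays per supernova,
\begin{align}
D&=1.31\times10^{58}\,\lambda\,x^5K_1(x),\nonumber\\
s&=6.5\,\lambda\,x^2b,\qquad z=4.8\,\lambda\,x^5K_1(x).
\label{eq:num}
\end{align}

The decay signals also depend on the HNL velocities. Consider the band of local energies $m_a/2\le E\le E_2$, where $E_2$ is the largest daughter energy for a parent with $\omega=m_a+3T$. Far from the star, these HNLs have Lorentz factor $\gamma\ge9/8$, and $u=p/m_N$ lies between
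\begin{equation}
u_1=0.515\quad\text{and}\quad u_2=\sqrt{(\chi E_2/m_N)^2-1}.
\end{equation}
In the supplemental material, the same counting shows that for $x\ge4$ the number that escape in this band is
\begin{equation}
N_{\rm band}\ge(0.56-2.1s-3.4z)\,D .
\label{eq:band}
\end{equation}
In particular, $N_{\rm band}\ge D/2$ for $\lambda=10^{-4}$, and for $\lambda=1$ when $m_N\ge200$~MeV.

{\bf HNL signal rates.}
As in Ref.~\cite{Abdullahi}, the HNL decays only through mixing. Three partial widths are independent of flavor~\cite{Pal,Bondarenko}:
\begin{align}
\Gamma_{3\nu}&=\frac{G_F^2m_N^5U^2}{96\pi^3},\qquad
\Gamma_{\nu\gamma}=\frac{27\alpha_{\rm em}}{8\pi}\Gamma_{3\nu},\nonumber\\
\Gamma_{\nu\pi}&=\frac{G_F^2f_\pi^2m_N^3U^2}{8\pi}(1-r)^2,
\end{align}
where the last is for $N\to\nu\pi^0$ and $r=m_{\pi^0}^2/m_N^2$. For any flavor composition, the total width $\Gamma_N$ obeys
\begin{align}
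1.1&\le\Gamma_N/\Gamma_{3\nu}\le1.65&&(40\text{--}135~{\rm MeV}),\nonumber\\
1&\le\Gamma_N/\Gamma_{\nu\pi}\le3.5&&(150\text{--}350~{\rm MeV}),
\label{eq:tot}
\end{align}
and ${\rm Br}(N\to\nu e^+e^-)\ge0.11$ in the first range. We always take the less favorable end, so our limits hold for every flavor. We use four observables.

{\it Cooling} (C). The duration of the SN~1987A neutrino burst limits any new luminosity to about $3\times10^{52}$~erg/s~\cite{Raffelt}. Each escaping HNL carries at least $m_N$ to infinity, so Eq.~(\ref{eq:main}) gives
\begin{equation}
L_N\ge\frac{2\xi\epsilon\,m_ND}{\Delta t}=8.6\times10^{52}\,\lambda\,\epsilon\,x^6K_1(x)~\frac{\rm erg}{\rm s}.
\label{eq:cool}
\end{equation}

{\it Electromagnetic energy} (E). The $\pi^0$ in $N\to\nu\pi^0$ takes on average a fraction $(1+r)/2$ of the HNL energy. With $\gamma\ge9/8$ and Eq.~(\ref{eq:tot}), the energy eventually released in photons is
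\begin{equation}
E_\gamma\ge\tfrac{9}{56}(1+r)\,m_NN_{\rm band}.
\label{eq:cal}
\end{equation}
Low-energy supernovae limit the part released inside a red-supergiant progenitor to $10^{50}$~erg~\cite{LESN}. The diffuse $\gamma$-ray background limits the part released outside to $(1.5\text{--}3)\times10^{49}$~erg, almost independently of the spectrum, if the decays occur within a Hubble time~\cite{Redux,LESN}. We relax the second limit to $10^{50}$~erg and add the two. Then $E_\gamma>2\times10^{50}$~erg is excluded wherever the decays happen, provided $\Gamma_N\ge10^{-16}~{\rm s}^{-1}$.

{\it Positrons} (P). The Galactic 511~keV line limits the positrons injected by one supernova to $10^{53}$~\cite{DeRocco}. A tighter limit is given in Ref.~\cite{Calore}, but we keep the weaker one. Counting decays between $r_1=10^{14}$~cm and $r_2=1$~kpc,
\begin{equation}
N_{e^+}\ge0.11\,N_{\rm band}\left[e^{-\Gamma_Nr_1/u_1}-e^{-\Gamma_Nr_2/u_2}\right]
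\label{eq:pos}
\end{equation}
for $m_N\le135$~MeV.

{\it Gamma rays from SN~1987A} (G). The Solar Maximum Mission limited the 25--100~MeV fluence in the 223~s after the neutrino burst to $1.8~{\rm cm}^{-2}$ at $3\sigma$~\cite{Chupp,Oberauer,Jaeckel}. At a distance of 51.4~kpc, this means $N_\gamma<6\times10^{47}$. Allowing for the emission time leaves a window $t_w=220$~s.

Consider a decay at proper time $t$, giving a photon of rest-frame energy $\omega_*$ and observed energy $q\omega_*$. The Doppler factor $q$ is uniform on $[\gamma-u,\gamma+u]$. In the band, this interval contains $[0.9,1.64]$ and the probability density is at least $1/(2u_2)$. A photon emitted at an angle $\theta$ to the HNL direction arrives with the delay~\cite{Oberauer}
\begin{equation}
t\,(\gamma-u\cos\theta)=t/q ,
\end{equation}
so it is in time if $t\le qt_w$. If $t\ge0.9\,t_w$, the decay radius $ut$ exceeds that of the progenitor, $3\times10^{12}$~cm. If $q\ge0.9>1/\gamma$, then $\cos\theta>0$ and the photon moves away from the star. Integrating over $0.9\,t_w\le t\le qt_w$ and over $q$,
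\begin{equation}
N_\gamma\ge N_{\rm band}\,\Gamma_{\rm rad}W\,e^{-1.64\,\Gamma_Nt_w},
\label{eq:smm}
\end{equation}
\begin{equation}
W=\frac{t_w}{4u_2}\int d\omega_*\,n(\omega_*)\Big[(q-0.9)^2\Big]_{q_-}^{q_+}.
\end{equation}
Here $q_-=\max(0.9,25~{\rm MeV}/\omega_*)$ and $q_+=\min(1.64,100~{\rm MeV}/\omega_*)$, and only $q_+>q_-$ contributes. Below the pion mass we use $\Gamma_{\rm rad}=\Gamma_{\nu\gamma}$ and the photon spectrum $n=\delta(\omega_*-m_N/2)$. Above it we use $\Gamma_{\rm rad}=\Gamma_{\nu\pi}$ and $n=4/[m_N(1-r)]$ on $rm_N/2\le\omega_*\le m_N/2$. The integrals are elementary, and Table~\ref{tab:inputs} lists the results.

\begin{table*}[t]
\caption{Excluded ranges of $U^2$ for the two benchmarks of Ref.~\cite{Abdullahi}, for any flavor composition. We do not consider $U^2>10^{-8}$. The last two columns are our estimates of the smallest $U^2$ accessible to DUNE, and to the same supernova observables if HNLs are produced only by neutral-current mixing.}
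\label{tab:main}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$v_D$ [TeV]&$m_N$ [MeV]&$0.1~{\rm eV}/m_N$&Excluded $U^2$&Observable&DUNE&Mixing only\\
\hline
$10^2$&40&$2.5\times10^{-9}$&$0$ to $10^{-8}$&C&$8\times10^{-8}$&$5\times10^{-11}$\\
&100&$1.0\times10^{-9}$&$0$ to $10^{-8}$&C&$3\times10^{-9}$&$2\times10^{-11}$\\
&150&$6.7\times10^{-10}$&$0$ to $10^{-8}$&C&$2\times10^{-11}$&$7\times10^{-13}$\\
&200&$5.0\times10^{-10}$&$7\times10^{-25}$ to $10^{-8}$&E&$1\times10^{-13}$&$3\times10^{-13}$\\
&250&$4.0\times10^{-10}$&$3\times10^{-16}$ to $1\times10^{-11}$&G&$3\times10^{-13}$&$3\times10^{-13}$\\
&300&$3.3\times10^{-10}$&$9\times10^{-15}$ to $4\times10^{-12}$&G&$2\times10^{-13}$&$3\times10^{-13}$\\
\hline
$10^3$&40&$2.5\times10^{-9}$&$5\times10^{-16}$ to $10^{-8}$&P, G&$8\times10^{-4}$&$5\times10^{-11}$\\
&100&$1.0\times10^{-9}$&$4\times10^{-17}$ to $10^{-8}$&P, G&$4\times10^{-6}$&$2\times10^{-11}$\\
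&150&$6.7\times10^{-10}$&$7\times10^{-14}$ to $8\times10^{-10}$&G&$7\times10^{-9}$&$7\times10^{-13}$\\
&200&$5.0\times10^{-10}$&$2\times10^{-13}$ to $2\times10^{-11}$&G&$3\times10^{-11}$&$3\times10^{-13}$
\end{tabular}
\end{ruledtabular}
\end{table*}

{\bf Supernova Analysis and Results.}
All of our numbers are evaluations of closed-form expressions. We begin with $\lambda=1$. At $m_N=25$, 40, 100, 150 and 165~MeV, Eq.~(\ref{eq:cool}) gives $L_N\ge18$, 47, 45, 7.7 and 3.3, in units of $10^{52}$~erg/s. Between 165 and 200~MeV, Eq.~(\ref{eq:band}) gives $N_{\rm band}\ge10^{55}$, so $E_\gamma\ge6\times10^{50}$~erg. The bound on $E_\gamma$ then falls to $2.2\times10^{50}$~erg at 220~MeV. The condition $\Gamma_N\ge10^{-16}~{\rm s}^{-1}$ holds from 165~MeV upward if $U^2\ge3\times10^{-24}$. We therefore exclude
\begin{align}
0&\le U^2\le10^{-8}&&(25\text{--}165~{\rm MeV}),\nonumber\\
3\times10^{-24}&\le U^2\le10^{-8}&&(165\text{--}220~{\rm MeV}).
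\label{eq:result}
\end{align}
The first line contains the entire seesaw region at those masses. Together, the two lines include both masses, about 40 and 200~MeV, at which Ref.~\cite{Abdullahi} found resonantly enhanced sensitivity. For heavier HNLs, Eq.~(\ref{eq:smm}) excludes a window inside the seesaw region that closes just above 330~MeV.

For $\lambda=10^{-4}$, Eqs.~(\ref{eq:cool}) and (\ref{eq:cal}) give no constraint. Eq.~(\ref{eq:smm}) excludes the line $U^2=0.1~{\rm eV}/m_N$ from 40 to 150~MeV. It reaches down to $U^2=2\times10^{-10}$ at 40~MeV and $6\times10^{-12}$ at 100~MeV. Eq.~(\ref{eq:pos}) overlaps with these two ranges and extends them downward by five orders of magnitude.

Table~\ref{tab:main} compares these limits with the two closest alternatives, estimated in the supplemental material. The DUNE column is an analytic estimate with choices that favor DUNE, and is not the simulated contour of Ref.~\cite{Abdullahi}. For $\lambda=1$, we gain more than ten orders of magnitude at 200~MeV, three at 250~MeV and one at 300~MeV. For $\lambda=10^{-4}$, we gain at least two at every listed mass.

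The last column applies the production mechanism of Refs.~\cite{Carenza,Chauhan1,Chauhan2} to our core model. The gain over it is as large for $\lambda=1$. For $\lambda=10^{-4}$, it is about five orders of magnitude at 40 and 100~MeV, but only a factor of ten at 150~MeV and marginal at 200~MeV. The published mixing-only limits use other cores and additional reactions, and can be stronger than this column. A hotter core, however, favors the ALP source, which scales as $e^{-3m_N/T}$ rather than $e^{-m_N/T}$.

The main uncertainty is the core. Our inequalities hold within the one-zone model, and have not been checked against a supernova simulation. Since $D\propto T^6x^5K_1(x)$, changing $T$ by 5~MeV moves the 220~MeV endpoint by about 50~MeV. A factor of ten in $V\Delta t$, or in the energy limit, moves it by about 30~MeV. The cooling criterion is itself approximate, so the 165~MeV boundary between the lines of Eq.~(\ref{eq:result}) is too.

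Other constraints on this model rest on different assumptions. Nucleosynthesis disfavors long-lived HNLs in a standard thermal history~\cite{Boyarsky}, but not if the reheating temperature is low~\cite{Gelmini}. Searches for $K^+\to\pi^+a$ strongly constrain a gluon-coupled ALP with $m_a\lesssim260$~MeV~\cite{Bauer,NA62}, and weaken as $f_a$ grows. At fixed $\Gamma$, our limits do not change with $f_a$ as long as the ALP stays in equilibrium.

{\bf Conclusion.}
An ALP coupled strongly enough to supply HNLs to a neutrino beam is thermal in a supernova core, and it supplies HNLs there too. The rate depends on the dark sector only through the masses and $\Gamma(a\to NN)$. Counting bound and unbound daughters turns this rate into a lower bound on the escaping flux, even when inverse decays matter. The argument applies to any thermalized spin-zero mediator with $m_a>2m_N/\chi$.

For the main benchmark proposed for DUNE, existing observations close the seesaw region from 25 to 165~MeV, leave only $U^2<3\times10^{-24}$ of it up to 220~MeV, and go below the estimated DUNE reach up to about 300~MeV. We obtain no improvement above about 330~MeV, where the thermal ALP density is too small. Fixed-target searches for this mechanism are therefore best aimed at heavier states.

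\appendix
\section{Supplemental Material}

{\it Derivation of Eq.~(\ref{eq:band}).}
Call an HNL fast if $E\ge m_a/2$. Since $E+E'\ge m_a$, every reaction involves one or two fast HNLs, and the partner of a bound HNL is always fast. Reactions with a bound HNL thus contribute $\mathcal R_{ub}\ge0$ to the escape rate of fast HNLs. In the other reactions, we count the gain term of Eq.~(\ref{eq:dR}) once and the loss terms twice. This gives
\begin{equation}
J_{\rm fast}\ge\xi\rho-sJ-zJ^2/J_0 .
\end{equation}
Escape cannot exceed gross production, so $J\le2\rho/(1-e^{-x})\le2.04\rho$ for $x\ge4$. Hence $J_{\rm fast}\ge(\xi-2.1s-3.4z)\rho$.

It remains to subtract all HNLs produced above $E_2$. Write $E=m_N\cosh(y_*+w)$, with $\cosh y_*=m_a/2m_N$. A daughter of this energy needs a parent with $\omega\ge m_a\cosh w$, and $E_2$ corresponds to $\cosh w_2=1+3/x$. Up to a Bose factor below 1.001, the production rate above $E_2$ is at most
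\begin{align}
&2CTm_N\int_{w_2}^\infty\sinh(y_*+w)\,e^{-x\cosh w}\,dw\nonumber\\
&\qquad\le2CTm_N\,\frac{\sinh(y_*+w_2)}{\sinh w_2}\,\frac{e^{-x-3}}{x},
\end{align}
because $\sinh(y_*+w)/\sinh w$ decreases with $w$. We divide by $\rho$ and use $\tanh y_*=\beta$ and $K_1(x)\ge\sqrt{\pi/2x}\,e^{-x}$. The ratio is at most
\begin{equation}
e^{-3}\sqrt{\frac{2}{\pi x}}\left(\frac{x+3}{\sqrt{6x+9}}+\frac1\beta\right).
\end{equation}
This decreases with $x$ and equals 0.051 at $x=4$. Since $\xi-0.052>0.56$, Eq.~(\ref{eq:band}) follows.

\begin{table}[t]
\caption{Inputs to Table~\ref{tab:main}. The entries marked G and P there use $N_{\rm band}=D/2$.}
\label{tab:inputs}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m_N$ [MeV]&$D/\lambda$&$u_2$&$W$ [s]&$\Gamma_{\rm rad}/U^2$ [s$^{-1}$]\\
\hline
40&$1.67\times10^{59}$&3.01&7.8&$56$\\
100&$2.44\times10^{58}$&1.91&15.7&$5.4\times10^{3}$\\
150&$1.01\times10^{57}$&1.62&23.3&$8.5\times10^{6}$\\
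200&$2.46\times10^{55}$&1.46&20.8&$1.65\times10^{8}$\\
250&$4.51\times10^{53}$&1.35&18.4&$5.5\times10^{8}$\\
300&$6.88\times10^{51}$&1.28&16.8&$1.20\times10^{9}$
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Total width.}
We use the partial widths of Ref.~\cite{Bondarenko}. The ratio $\Gamma(\nu e^+e^-)/\Gamma_{3\nu}$ is $(1\pm4s_W^2+8s_W^4)/4$, which is 0.59 for electron mixing and 0.126 otherwise. This gives the first line of Eq.~(\ref{eq:tot}) and the positron branching ratio. Above the pion mass, the $\mu\pi$ width per unit mixing is smaller than the $e\pi$ width. With $r_+=m_{\pi^\pm}^2/m_N^2$,
\begin{equation}
\frac{\Gamma_N}{\Gamma_{\nu\pi}}\le1+\frac{2|V_{ud}|^2(1-r_+)^2+c_\ell\,m_N^2/(12\pi^2f_\pi^2)}{(1-r)^2}.
\end{equation}
Here $c_\ell$ is the non-hadronic width in units of $\Gamma_{3\nu}$. It is below 1.7 for $m_N\le160$~MeV and below 2.8 throughout. Two-pion modes are negligible. The right-hand side stays below 3.5 from 150 to 350~MeV.

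{\it Neglected processes.}
The following are estimates rather than bounds. Weak scattering has $\sigma\lesssim2G_F^2E^2U^2$, so $n_B\sigma R\lesssim0.1$ for $U^2\le10^{-8}$. Scattering by ALP exchange has $\sigma\lesssim\Gamma/(\beta m_af_a^2)$, so $n_B\sigma R\lesssim10^{-5}$. In all excluded ranges the HNL lifetime exceeds about 0.1~s, so unbound HNLs decay well outside the core.

Inverse decays can continue outside the core. We overestimate them by applying the isotropic loss rate $2CY^2$ to the outflow $\Phi$ at radius $\ell$, with $Y=\Phi/(4\ell^2p_0^2/\pi)$. Then
\begin{equation}
\frac{d\Phi}{d\ell}=-\frac{\pi\Gamma m_a}{4\beta p_0^4}\,\frac{\Phi^2}{\ell^2}.
\end{equation}
Integrating from $R$ to infinity replaces $1/\epsilon$ by $1/\epsilon+3z/16$. This lowers $L_N$ by at most a factor of 2.3, and the cooling limit is still exceeded from 25 to 165~MeV. The effect is negligible for the other observables, where $z\ll1$.

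Decay products outside the progenitor can rescatter and form a fireball~\cite{Diamond}. With cross sections below $10^{-27}~{\rm cm}^2$ at radii near $10^{13}$~cm, this requires well over $10^{54}$ particles within a few hundred seconds. The entries marked G release at most a few times $10^{54}$, and do so only where the predicted fluence far exceeds the limit. We neglect this effect.

{\it DUNE estimate.}
We take the setup of Ref.~\cite{Abdullahi}: $1.1\times10^{22}$ protons on target, baseline $L=574$~m, detector length $\Delta L=10$~m, opening angle $\theta_d=4.5$~mrad and a threshold of 4.6 events. With the meson multiplicities of Ref.~\cite{Kelly}, the number of ALPs is $N_a=1.1\times10^{22}(2.9\,g_{\pi a}^2+0.33\,g_{\eta a}^2)$. HNLs with boost $u$ are spread over an angle of order $1/u$ or more. Their acceptance divided by $u$ is then at most of order $\min(1,u^2\theta_d^2)/u\le\theta_d$. We give every HNL this optimal value and ignore the time dilation of the ALP:
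\begin{equation}
N_{\rm DUNE}\approx2N_a\min(1,\Gamma L)\,\theta_d\,\Gamma_{\rm vis}\Delta L .
\end{equation}
We set $\Gamma_{\rm vis}=0.59\,\Gamma_{3\nu}$ below the pion mass and $3.5\,\Gamma_{\nu\pi}$ above it. We also follow Ref.~\cite{Abdullahi} in setting ${\rm Br}(a\to NN)=1$. This too favors DUNE. At $m_a=600$~MeV, for example, Eq.~(\ref{eq:mix}) suggests a width into SM particles of $g_{\eta a}^2\Gamma_\eta\approx6\times10^{-14}$~GeV, while $\Gamma=2\times10^{-17}\lambda$~GeV.

{\it Mixing-only estimate.}
Non-degenerate neutrinos and antineutrinos convert into HNLs on nucleons with $\sigma\approx(1+3g_A^2)G_F^2U^2Ep/4\pi$. With $y=m_N/T$, our core then produces
\begin{align}
N_{\rm mix}&\approx\chi V\Delta t\,\frac{n_B}{\pi^2}\int_{m_N}^\infty\sigma E^2e^{-E/T}dE\nonumber\\
&=8.7\times10^{62}\,U^2\left[y^4K_2(y)+3y^3K_3(y)\right].
\end{align}
The last column of Table~\ref{tab:main} follows from substituting $N_{\rm mix}$ for $N_{\rm band}$ in Eqs.~(\ref{eq:cal})--(\ref{eq:smm}), with no loss to gravitational binding. Charged-current production, which is omitted, raises this yield, especially for electron mixing. It remains proportional to $U^2$.

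\end{document}
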